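# An inverse problem for the magnetic Schrödinger operator on Riemannian manifolds from separated sources and receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetic Schrödinger operator with complex coefficients on a compact Riemannian manifold of dimension $n\ge3$. The kernel of the Dirichlet to Neumann map is known only on an open set of receiver–source pairs, which need not be a product and may stay away from the diagonal. We show that these data determine the kernel, with Hölder stability off the diagonal, on every component of the product of the two projections that the set meets. Thus an arbitrarily small source and receiver, kept apart while they move, determine the manifold and smooth potentials up to gauge as soon as their tracks cross. It also suffices to observe each point source in a connected boundary patch on some open subset of the patch, chosen arbitrarily for that source.

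## 1. Introduction and statement of the main result

Let $(M,g)$ be a smooth compact connected Riemannian manifold with nonempty boundary and $n=\dim M\ge3$. Let $B$ be a smooth complex 1-form and $q\in L^\infty(M;\mathbb C)$. With $d_B=d+iB$, put
$$\mathcal L_{g,B,q}=d_{\overline B}^*d_B+q=-\Delta_g-2i\langle B,d\,\cdot\,\rangle_g+\tilde q,\qquad \tilde q\in L^\infty(M).$$
Its transpose is $\mathcal L_{g,-B,q}$. Zero is always assumed not to be a Dirichlet eigenvalue. We write $u^f$ for the solution with boundary value $f$, and define the Dirichlet to Neumann map by
$$\Lambda f=d_Bu^f(\nu)\,dS_g .$$

We compare two operators $L_j=\mathcal L_{g_j,B^{(j)},q^{(j)}}$ on manifolds $M_j$ whose boundaries share an open set $\Gamma$, identified by a given diffeomorphism. We say that *the manifolds coincide* if $(M_1,g_1)=(M_2,g_2)$ and this diffeomorphism is the identity. A fixed smooth positive density $d\sigma$ on $\Gamma$ is used to regard densities as functions.

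Off the diagonal, the kernel of $\Lambda_j$ is a continuous function $\lambda_j(x,y)$. It is the Neumann datum at the receiver $x$ produced by a point source at $y$. Put
$$k=\lambda_1-\lambda_2 .$$
We say that *the data agree on* an open set $\mathcal O\subset\Gamma\times\Gamma$ if $k=0$ on $\mathcal O\setminus\operatorname{diag}$. In the usual partial data problem, $\mathcal O$ is a product.

**Definition 1.1 (Hull).** Let $\Gamma_N$ and $\Gamma_D$ be the projections of $\mathcal O$ to the first and second factor. The *hull* $\widehat{\mathcal O}$ is the union of those connected components of $\Gamma_N\times\Gamma_D$ which meet $\mathcal O$.

If either projection is connected, then $\widehat{\mathcal O}=\Gamma_N\times\Gamma_D$.

**Definition 1.2 (Gauge equivalence).** The operators are *gauge equivalent* if there are a diffeomorphism $\Phi:M_1\to M_2$ and smooth functions $c>0$, $\kappa\ne0$ on $M_1$ such that
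$$\Phi^*g_2=c^{\frac4{n-2}}g_1,\qquad \Phi^*B^{(2)}=B^{(1)}-i\kappa^{-1}d\kappa,\qquad \Phi^*q^{(2)}=c^{-\frac{n+2}{n-2}}(-\Delta_{g_1}+q^{(1)})c .$$

This is an equivalence relation, and the factors multiply under composition. For gauge equivalent operators one has [5, (1.4)]
$$\int_{\partial M_2}h\,\Lambda_2f=\int_{\partial M_1}\frac c\kappa\,\Phi^*h\;\Lambda_1(c\kappa\,\Phi^*f)-\int_{\partial M_1}c\,\partial_\nu c\;\Phi^*(fh)\,dS_{g_1}.\tag{1.1}$$

Recall that an oriented $(M,g)$ is *admissible* if it is conformal to a submanifold of $\mathbb R\times M_0$, with $M_0$ simple of dimension $n-1$. If $x_1$ is the Euclidean coordinate, set $\partial_\pm M=\{\pm\partial_\nu x_1\ge0\}$.

**Theorem 1.3.** *Suppose that the data agree on an open set $\mathcal O\subset\Gamma\times\Gamma$.*

*(a) Let $q^{(1)},q^{(2)}$ be smooth, and let a component $N\times D$ of $\widehat{\mathcal O}$ meet the diagonal. Then the operators are gauge equivalent, with*
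$$\Phi=\mathrm{id}\ \text{on } N\cup D,\qquad c=\kappa\ \text{on } N,\qquad c\kappa=1\ \text{on } D.\tag{1.2}$$
*If the manifolds coincide, one can take $\Phi=\mathrm{id}$ and $c=1$, so that $dB^{(1)}=dB^{(2)}$ and $q^{(1)}=q^{(2)}$.*

*(b) Let the manifolds coincide, $B^{(1)}=B^{(2)}$ and $q^{(j)}\in L^\infty$. If $\widehat{\mathcal O}$ meets the diagonal, then $q^{(1)}=q^{(2)}$.*

*(c) Let the manifolds coincide and be admissible and simply connected. Let $B^{(1)}=B^{(2)}$ on $\partial M$ and $q^{(j)}\in L^\infty$. If $\widehat{\mathcal O}\supset\partial_-M\times\partial_+M$, then $dB^{(1)}=dB^{(2)}$ and $q^{(1)}=q^{(2)}$.*

Conversely, by (1.1), a gauge equivalence satisfying (1.2) makes the data agree on $N\times D$.

The main step is the following extension theorem. Call a constant or a neighbourhood *uniform* if it depends on the potentials only through an upper bound for $\|B^{(j)}\|_{C^1}$, $\|q^{(j)}\|_{L^\infty}$ and the norms $\|L_j^{-1}\|_{L^2\to L^2}$ of the Dirichlet inverses.

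**Theorem 1.4.** *For every compact $\mathcal K\subset\widehat{\mathcal O}\setminus\operatorname{diag}$ there are uniform $C,\theta>0$ such that, for $0<\varepsilon\le1$,*
$$|k|\le\varepsilon\ \text{ on }\mathcal O\setminus\operatorname{diag}\quad\Longrightarrow\quad |k|\le C\varepsilon^\theta\ \text{ on }\mathcal K .$$
*In particular, data which agree on $\mathcal O$ agree on $\widehat{\mathcal O}$.*

For smooth coefficients, the set of measured pairs need not even be open.

**Theorem 1.5.** *Let $\Gamma$ be connected and let $q^{(1)},q^{(2)}$ be smooth. Suppose that for each $y\in\Gamma$, except possibly those in a countable union of smooth hypersurfaces of $\Gamma$, there is a nonempty open set $U_y\subset\Gamma\setminus\{y\}$ with*
$$\lambda_1(\cdot,y)=\lambda_2(\cdot,y)\quad\text{on }U_y .$$
*Then the conclusions of Theorem 1.3(a) hold with $D=\Gamma$ and some nonempty open $N\subset\Gamma$.*

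Nothing is assumed about the size or position of $U_y$, or about its dependence on $y$.

**Remark 1.** Theorem 1.3 applies to sets of arbitrarily small measure at positive distance from the diagonal.

* Let $(x(t),y(t))$ be a path in $\Gamma\times\Gamma$ with $x(t)\ne y(t)$, and suppose that $x(t_1)=y(t_2)$ for some $t_1,t_2$. Parts (a) and (b) apply to every neighbourhood of this path. On a sphere, one may move an antipodal pair through half a turn.
* Let $\Gamma=\partial M$ be connected and covered by nonempty open sets $N_1,N_2$. Let $D_1,D_2$ be any nonempty open sets. The hull of $(N_1\times D_1)\cup(N_2\times D_2)$ is $\partial M\times(D_1\cup D_2)$, so two experiments with disjoint data suffice in (a) and (b). After adding the two sets $D_i\times N_i$, the hull is $\partial M\times\partial M$ and (c) applies.

**Remark 2.** It is not enough that the two projections intersect. Following the idea of [9], take $M=[0,1]\times\mathbb T^{n-1}$, $B^{(j)}=0$, and the potentials $V(t)\ge0$ and $V(1-t)$. For each Fourier mode, constancy of the Wronskian shows that the transmission from one end to the other is the same for both potentials. Hence the data agree on all pairs of points in different boundary components, a set whose projections both equal $\partial M$. This example also shows that $\Gamma$ must be connected in Theorem 1.5.

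The problem goes back to Calderón [4], and global uniqueness in Euclidean domains to Sylvester and Uhlmann [25]. Partial data were treated in [3, 15], and in the magnetic case in [11, 6]. For admissible manifolds, see [10, 16] for full data and [14, 23] for partial data. Bhattacharyya [2] proved Theorem 1.3(c) when $\mathcal O$ is itself a product containing $\partial_-M\times\partial_+M$.

In 2026, OpenAI [19, 20] determined smooth metrics, and unitary connections of rank two, from one boundary patch. Cârstea, Feizmohammadi, Krupchyk and Uhlmann [5] treated complex magnetic Schrödinger operators. Their uniqueness results are the case $\mathcal O=U\times U$ of Theorem 1.3(a),(b), with the data on the diagonal included. Both [2] and [5] require a whole product of overlapping source and receiver sets. Our contribution is the reduction to that situation; we quote their theorems for the last step.

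For disjoint sets, positive results include interlaced arcs in the plane [13] and the two faces of an admissible manifold when $B=0$ [14]. Counterexamples are given in [9], and [17] treats the wave equation. If the coefficients agree near the boundary, then $k$ is itself the Neumann datum of a solution, and ordinary unique continuation extends the data; compare [1, 8]. In our setting $k(\cdot,y)$ is a difference of Neumann data for two unrelated equations.

We overcome this by showing that, near a receiver, every local solution of $L_2$ with zero Dirichlet data has the Neumann data of such a solution of $L_1$. The idea of transferring solutions between two operators is taken from [19, 5], where it starts from a region in which the operators agree. Our construction uses quantitative Runge approximation as in [21], and is modelled on the cross theorem for separately analytic functions [24]. The category argument for Theorem 1.5 follows the pattern of [7].

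We do not decide uniqueness when $\widehat{\mathcal O}$ misses the diagonal. For bounded $q$ and unknown $B$ outside case (c), we obtain only the reduction to data on a product. The stability in Theorem 1.4 concerns the kernel, not the coefficients.

Sections 2 and 3 contain the Carleman estimates, and Section 4 constructs solutions with prescribed support. We extend the data in Section 5, treat the diagonal in Section 6, and recover the coefficients in Section 7. Sections 3, 4.3 and 5.2 are needed only for Theorem 1.5.

## 2. Boundary Carleman estimate

In Sections 2–4 we work with one operator $L$. Everything applies equally to its transpose $L^t$. Unlabelled norms are $L^2$ norms.

For relatively open $W\subset M$, let $\mathcal S(W)$ consist of the $u\in H^2_{\rm loc}(W)$ with $Lu=0$ in $W$ and $u=0$ on $W\cap\partial M$. The local $W^{2,r}$ estimates give
$$\|u\|_{C^{1,1/2}(K)}\le C\|u\|_{L^2(W)},\qquad K\subset W\text{ compact}.\tag{2.1}$$
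Where $u$ has zero boundary values we put $\mathcal Nu=\partial_\nu u\,dS_g/d\sigma$.

At $p\in\partial M$ we use boundary normal coordinates $x=(x',x_n)$ with $g(0)=I$, and write $\Omega_r=\{|x|<r,\ x_n\ge0\}$. For small $r$, the set $M\setminus\overline{\Omega_r}$ is connected.

We use the following form of the Carleman estimates of Lebeau and Robbiano [18].

**Proposition 2.1.** *Let $\psi$ be smooth and real near $p\in M$, with $d\psi(p)\ne0$, and with $\partial_\nu\psi(p)\neq0$ if $p\in\partial M$. Put $\varphi=e^{\gamma\psi}$ with $\gamma$ large. For large $\tau$ and $w\in H^2\cap H_0^1(M)$ supported in a small neighbourhood of $p$,*
$$\tau^3\|e^{\tau\varphi}w\|^2+\tau\|e^{\tau\varphi}\nabla w\|^2\le C\|e^{\tau\varphi}\Delta_gw\|^2+C\tau\|e^{\tau\varphi}\partial_\nu w\|^2_{L^2(\partial M)} .$$
*The last term can be omitted if $p$ is interior or $\partial_\nu\psi(p)<0$.*

By absorbing the lower order terms, we may replace $\Delta_g$ by $L$ with uniform constants.

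**Lemma 2.2.** *Let $W$ be connected and let $U\Subset W\cap\partial M$ be nonempty and open.*

*(a) For every compact $K\subset W$ there are uniform $C>0$ and $\theta\in(0,1)$ with*
$$\|u\|_{C^1(K)}\le C\|u\|_{L^2(W)}^{1-\theta}\|\partial_\nu u\|_{L^2(U)}^{\theta},\qquad u\in\mathcal S(W).\tag{2.2}$$

*(b) Given $p\in U$ and any $\theta\in(0,1)$, (2.2) holds with this $\theta$ for a uniform neighbourhood $K$ of $p$.*

*Proof.* For (b), take $\psi=-x_n-|x'|^2$, so that $\varphi$ has the strict maximum $1$ at $p$. Let $\chi$ be a cutoff with small support, equal to one near $p$. Then $\varphi\le1-b$ on $\operatorname{supp}d\chi$ for some $b>0$. Choose a neighbourhood $K'$ of $p$ where $\chi=1$ and $\varphi\ge1-(1-\theta)b$. Proposition 2.1 applied to $\chi u$ gives
$$\|u\|_{L^2(K')}\le Ce^{-\theta b\tau}\|u\|_{L^2(W)}+Ce^{(1-\theta)b\tau}\|\partial_\nu u\|_{L^2(U)} .$$
After increasing $C$, this holds for all real $\tau$. Optimize in $\tau$ and use (2.1).

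For (a), let $Z$ be the open set of points near which (2.2) holds with some exponent. It is nonempty by (b). Suppose that $p\in W$ admits a weight $\psi$ with no boundary term, and that $\{\psi\ge\psi(p)\}\setminus\{p\}$ lies in $Z$ near $p$. Then $\operatorname{supp}d\chi$ is covered by a compact subset of $Z$ and a set $\{\varphi\le\varphi(p)-b\}$. The same optimization gives $p\in Z$.

Such a weight exists at an interior point where a small ball in $Z$ touches $\partial Z$. Hence $Z$ contains $W\setminus\partial M$. At boundary points use $\psi=x_n-|x'|^2$. Thus $Z=W$. ∎

## 3. Carleman estimate at a boundary point

In this section $q$ is smooth and $p\in\partial M$ is fixed. We need an estimate with singular weights of the classical type [12], but for both signs of the exponent.

**Proposition 3.1.** *For small $R$, real $s$ with $|s|$ large, and $w\in C_c^\infty(\Omega_R\setminus\{0\})$ vanishing on $x_n=0$,*
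$$\||x|^{-s}w\|\le C^{|s|}\,\||x|^{-s}Lw\| .\tag{3.1}$$

*Proof.* Put $t=-\log|x|$ and $\omega=x/|x|$. Until the last step, derivatives and norms refer to the metric
$$\hat g=|x|^{-2}g=dt^2+d\omega^2+O(e^{-t}),$$
where the error bound holds with all derivatives. We have
$$\hat L:=|x|^{\frac{n+2}2}L\,|x|^{-\frac{n-2}2}=-\Delta+\tfrac{(n-2)^2}4+E,$$
where $E$ is of first order with coefficients $O(e^{-t})$.

Let $\tau=|s|$ and $\varphi=(\operatorname{sgn}s)\,t+e^{-t/2}$. Then
$$\nabla^2\varphi=\tfrac14e^{-t/2}dt^2+O(e^{-t}),\qquad \Delta^2\varphi=O(e^{-t/2}),\qquad \partial_\nu\varphi=0 .$$
Write $e^{\tau\varphi}(\hat L-E)e^{-\tau\varphi}=S+T$, with
$$S=-\Delta-\tau^2|d\varphi|^2+\tfrac{(n-2)^2}4,\qquad T=\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi).$$
For $z=e^{\tau\varphi}|x|^{(n-2)/2}w$, integration by parts gives
$$2\operatorname{Re}(Sz,Tz)=\int 4\tau\nabla^2\varphi(\nabla z,\nabla\bar z)+\big(4\tau^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\tau\Delta^2\varphi\big)|z|^2 ,$$
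since the boundary term $-2\tau\int\partial_\nu\varphi\,|\partial_\nu z|^2$ vanishes. For small $R$ and large $\tau$ it follows that
$$\|(S+T)z\|^2\ge\|Sz\|^2+\tfrac12\tau^3\|e^{-t/4}z\|^2-CR^{1/2}\tau\|e^{-t/4}\nabla z\|^2 .$$
Pairing $Sz$ with $e^{-t/2}z$ gives
$$\tau\|e^{-t/4}\nabla z\|^2\le C\|Sz\|^2+C\tau^3\|e^{-t/4}z\|^2 .$$
Therefore, for small $R$,
$$\tau^3\|e^{-t/4}z\|^2+\tau\|e^{-t/4}\nabla z\|^2\le C\|(S+T)z\|^2 .$$
The contribution of $E$ is at most $Ce^{-t}(|\nabla z|+\tau|z|)$ pointwise, and is absorbed. Finally, $|x|^{-s}\le e^{\tau\varphi}\le e^\tau|x|^{-s}$. Returning to $g$, we obtain
$$\||x|^{-s-3/4}w\|\le Ce^{\tau}\||x|^{-s+1}Lw\| ,$$
which implies (3.1). ∎

By cutting off near the origin, (3.1) extends to $w$ which solve $Lw=0$ in a punctured neighbourhood of $0$ and satisfy $|w|+|x||\nabla w|=O(|x|^{s+2})$. Fix $\chi\in C_c^\infty(\Omega_{R/2})$ equal to one on $\Omega_{R/3}$. From now on constants may depend on $R$.

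**Corollary 3.2.** *For all large integers $m$ the following hold, with $C$ independent of $m$.*

*(a) If $u\in\mathcal S(\Omega_R)$ and all tangential derivatives of $\partial_\nu u$ of order at most $m$ vanish at $p$, then*
$$\|u\|_{L^2(\Omega_r)}\le(Cr)^m\|u\|_{L^2(\Omega_R)},\qquad r\le R/3 .$$

*(b) Let $V\Subset\partial M\setminus\overline{\Omega_R}$ be nonempty and open. If $v\in\mathcal S(M\setminus\{p\})$ and $|v|+|x||\nabla v|=O(|x|^{2-m})$ at $p$, then*
$$\|v\|_{L^2(M\setminus\Omega_{R/4})}\le C^m\|\partial_\nu v\|_{L^2(V)} .$$

*Proof.* (a) The first nonzero Taylor term of $u$ is a homogeneous harmonic polynomial. If its degree were at most $m+1$, it would have zero Cauchy data on $x_n=0$, which is impossible. So $u=O(|x|^{m+2})$. Apply (3.1) with $s=m$ to $\chi u$, and use (2.1).

(b) Let $I=\|v\|_{L^2(M\setminus\Omega_{R/4})}$. Applying (3.1) with $s=-m$ to $\chi v$ gives $\|v\|_{L^2(M\setminus\Omega_{R/8})}\le C^mI$. Lemma 2.2(a) in $M\setminus\overline{\Omega_{R/8}}$ then gives
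$$I\le C(C^mI)^{1-\theta}\|\partial_\nu v\|^\theta_{L^2(V)} .$$
Solve for $I$. ∎

## 4. Construction of the solutions

### 4.1. Point sources

For $F\in L^2(M)$ and $w=(L^t)^{-1}F$, Green's formula reads
$$\int_Mu^fF\,dV=-\int_{\partial M}f\,\partial_\nu w\,dS_g .\tag{4.1}$$
In particular, $\|u^f\|\le C\|f\|_{H^{-1/2}}$.

If $F$ is supported away from $y\in\Gamma$, then (2.1) bounds the Hölder norm of $\partial_\nu w$ near $y$ by $C\|F\|$. Hence, as $f\,d\sigma$ runs through an approximate identity at $y$, the solutions $u^f$ converge away from $y$ to some
$$P(\cdot,y)\in\mathcal S(M\setminus\{y\}).$$
This function is continuous in $y$ and uniformly bounded in $L^2_{\rm loc}$ away from its pole. The kernel of $\Lambda$ is $\lambda(\cdot,y)=\mathcal NP(\cdot,y)$. Off the diagonal it is therefore continuous and locally uniformly bounded, and it is smooth when $q$ is smooth. The kernel for $L^t$ is $\lambda(y,x)$.

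For the rest of this section, let $p\in\Gamma$, let $R$ be small, and let $V\Subset\Gamma\setminus\overline{\Omega_R}$ be nonempty and open. The cutoff $\chi$ is as in Section 3.

### 4.2. Approximation

**Lemma 4.1.** *There are uniform $C,a>0$ with the following property. If $u\in\mathcal S(\Omega_R)$, $\|u\|\le1$ and $0<\eta\le1$, then some $f\in C_c^\infty(V)$ satisfies*
$$\|u-u^f\|_{L^2(\Omega_{R/4})}\le\eta,\qquad\|f\|\le C\eta^{-a}.$$

*Proof.* Let $F\in L^2(\Omega_{R/4})$ and $w=(L^t)^{-1}F$. Then $\int uF=\int w\,[L,\chi]u$. Apply Lemma 2.2(a) to $w$ in $M\setminus\overline{\Omega_{R/4}}$ to obtain
$$\Big|\int uF\Big|\le C\|F\|^{1-\theta}\|\mathcal Nw\|^\theta_{L^2(V)}\le\frac\eta2\|F\|+C\eta^{-a}\|\mathcal Nw\|_{L^2(V)},$$
where $a=(1-\theta)/\theta$. By the Hahn–Banach theorem there are $e\in L^2(\Omega_{R/4})$ and $f\in L^2(V)$, with $\|e\|\le\eta/2$ and $\|f\|\le C\eta^{-a}$, such that for all $F$
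$$\int uF\,dV=\int eF\,dV-\int_Vf\,\mathcal Nw\,d\sigma .$$
By (4.1), $u=e+u^f$ in $\Omega_{R/4}$. Finally, approximate $f$ in $L^2(V)$ by a test function. ∎

### 4.3. Interpolation

**Lemma 4.2.** *Let $q$ be smooth and $u\in\mathcal S(\Omega_R)$. For each large $m$ there is $f_m\in C_c^\infty(V)$, with $\|f_m\|\le C^m$, such that $\Lambda f_m$ and $\mathcal Nu$ have the same derivatives of order at most $m$ at $p$.*

*Proof.* Let $G$ be the kernel of $L^{-1}$. It satisfies the standard bounds
$$|\partial_x^\alpha\partial_z^\beta G(x,z)|\le C_{\alpha\beta}\,d(x,z)^{2-n-|\alpha|-|\beta|}$$
up to the boundary. For a distribution $\mu$ on $\Gamma$ of order at most $m$ supported at $p$, put $v_\mu(z)=\mu(\mathcal NG(\cdot,z))$. This function solves the transposed equation, vanishes on $\partial M\setminus\{p\}$, and satisfies $|v_\mu|+|z||\nabla v_\mu|=O(|z|^{1-n-m})$.

The identity $\chi u=L^{-1}[L,\chi]u$ and Green's formula give
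$$\mu(\mathcal Nu)=\int_Mv_\mu\,[L,\chi]u\,dV,\qquad \mu(\Lambda f)=-\int_Vf\,\mathcal Nv_\mu\,d\sigma\quad\text{for } f\in C_c^\infty(V).$$
Choose a real $\zeta\in C_c^\infty(V)$ equal to one on some open set. Corollary 3.2(b) for $L^t$, with $m+n+1$ in place of $m$, yields
$$|\mu(\mathcal Nu)|\le C^m\|\zeta\,\mathcal Nv_\mu\| .$$
Thus $\zeta\mathcal Nv_\mu\mapsto\mu(\mathcal Nu)$ is a well defined functional of norm at most $C^m$ on a finite dimensional subspace of $C_c^\infty(V)$. Let $h$ in this subspace represent it in the $L^2$ inner product, and put $f_m=-\zeta\bar h$. Then $\mu(\Lambda f_m)=\mu(\mathcal Nu)$ for every $\mu$. ∎

## 5. Extension of the boundary data

An index $j$ now refers to $L_j$ and $M_j$.

### 5.1. Open sets of measurements

**Proposition 5.1.** *Let $U,V\Subset\Gamma$ be nonempty open sets with disjoint closures, and suppose that $|k|\le\varepsilon$ on $U\times V$, where $0<\varepsilon\le1$. Let $p\in U$ and let $W_2$ be a neighbourhood of $p$ in $M_2$. There are a uniform neighbourhood $W_1$ of $p$ in $M_1$ and uniform $C,\alpha>0$ such that, for each $u\in\mathcal S_2(W_2)$ with $\|u\|\le1$, some $v\in\mathcal S_1(W_1)$ satisfies*
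$$\|v\|_{L^2(W_1)}\le C,\qquad|\mathcal N_1v-\mathcal N_2u|\le C\varepsilon^\alpha\quad\text{on }W_1\cap\partial M_1 .$$

*Proof.* Apply Lemma 4.1 to $u$ with $\eta=2^{-m}$, $m\ge0$. By (2.1), we obtain $f_m\in C_c^\infty(V)$ with
$$\|f_m\|\le C2^{am},\qquad |\Lambda_2f_m-\mathcal N_2u|\le C2^{-m}$$
on a fixed neighbourhood $U_0\subset U$ of $p$. On $U_0$ we also have $|\Lambda_1f_m-\Lambda_2f_m|\le C\varepsilon2^{am}$. Let $m_*$ be the largest integer with $\varepsilon2^{(a+1)m_*}\le1$. Then
$$|\Lambda_1f_m-\mathcal N_2u|\le C2^{-m}\quad\text{on }U_0,\qquad0\le m\le m_* .\tag{5.1}$$

Put $v_m=u_1^{f_m}\in\mathcal S_1(M_1\setminus\overline V)$. For $1\le m\le m_*$, the difference $v_m-v_{m-1}$ has norm at most $C2^{am}$, and its Neumann data on $U_0$ are at most $C2^{-m}$. Choose $\theta<1$ with $a(1-\theta)<\theta$. Lemma 2.2(b) provides a neighbourhood $W_1$, which we take with $W_1\cap\partial M_1\subset U_0$, such that
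$$\|v_m-v_{m-1}\|_{L^2(W_1)}\le C\,2^{(a(1-\theta)-\theta)m}.$$
These bounds are summable, so $v=v_{m_*}$ is bounded in $L^2(W_1)$ independently of $\varepsilon$. By (5.1), it has the required Neumann data with $\alpha=1/(a+1)$. ∎

**Lemma 5.2.** *Let $|k|\le\varepsilon$ on $\mathcal O\setminus\operatorname{diag}$, where $0<\varepsilon\le1$. Let $p\in\Gamma_N$ and let $Y\subset\Gamma\setminus\{p\}$ be compact. There is an arbitrarily small uniform neighbourhood $U_p\subset\Gamma$ of $p$ such that, for each nonempty open $U'\subset U_p$ and some uniform $C,\theta>0$,*
$$\sup_{U_p}|k(\cdot,y)|\le C\Big(\varepsilon+\sup_{U'}|k(\cdot,y)|\Big)^\theta,\qquad y\in Y .$$

*Proof.* Choose a nonempty open rectangle $U\times V\Subset\mathcal O\setminus\operatorname{diag}$ with $p\in U$. Apply Proposition 5.1 to $P_2(\cdot,y)$, which is uniformly bounded near $p$ for $y\in Y$. Shrink $W_1$ to a half-ball whose closure misses $Y$. Then $P_1(\cdot,y)-v$ is a uniformly bounded element of $\mathcal S_1(W_1)$, with Neumann data $k(\cdot,y)+O(\varepsilon^\alpha)$. Lemma 2.2(a) gives the claim for any $U_p\Subset W_1\cap\partial M_1$. ∎

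Note that the source $y$ in this lemma need not belong to $V$.

*Proof of Theorem 1.4.* Call a point of $\widehat{\mathcal O}\setminus\operatorname{diag}$ *good* if the asserted implication holds on some neighbourhood of it, with uniform constants. The good points form an open set containing $\mathcal O\setminus\operatorname{diag}$. We show that this set is relatively closed.

Let $(p,p')\in\widehat{\mathcal O}\setminus\operatorname{diag}$ be a limit of good points. Choose disjoint compact neighbourhoods $X$ of $p$ and $Y$ of $p'$. Lemma 5.2 gives $U_p\subset X$. The same lemma for the transposed operators, with $p'\in\Gamma_D$ and the compact set $X$, gives $U_{p'}\subset Y$.

The product $U_p\times U_{p'}$ contains an open rectangle $U'\times U''$ on which $|k|\le C\varepsilon^\theta$. The estimate in $x$ extends such a bound to $U_p\times U''$. The estimate in $y$ then extends it to $U_p\times U_{p'}$. So $(p,p')$ is good.

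The diagonal has codimension $n-1\ge2$, so it does not disconnect any component of $\widehat{\mathcal O}$. Each component meets $\mathcal O\setminus\operatorname{diag}$. Hence all points are good, and the theorem follows by compactness. ∎

### 5.2. Measurements depending arbitrarily on the point

Here the potentials are smooth. A function is *flat* at a point if its Taylor series there is zero.

**Proposition 5.3.** *Let $E,V\subset\Gamma$ be nonempty open sets such that the data agree on $E\times V$. Let $p\in\overline E\cap\Gamma$ and $y\in\Gamma\setminus\{p\}$. If $k(\cdot,y)$ is flat at $p$, then it vanishes at all points of $E$ near $p$.*

*Proof.* Shrink $V$ so that $V\Subset\Gamma\setminus\{p\}$. Take $R$ so small that the closed half-balls of radius $R$ at $p$, in both manifolds, miss $y$ and $\overline V$. Let $f_m$ be given by Lemma 4.2 for $L_2$ and $u=P_2(\cdot,y)$. Put
$$w_{j,m}=P_j(\cdot,y)-u_j^{f_m}.$$
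On these half-balls $\|w_{j,m}\|\le C^m$, and near $p$
$$\mathcal N_1w_{1,m}-\mathcal N_2w_{2,m}=k(\cdot,y)-(\Lambda_1-\Lambda_2)f_m .\tag{5.2}$$
The last term vanishes on $E\setminus\overline V$, so the right side is flat at $p$.

The derivatives of $\mathcal N_2w_{2,m}$ of order at most $m$ vanish at $p$ by construction. By (5.2), so do those of $\mathcal N_1w_{1,m}$. Corollary 3.2(a) shows that, for a small fixed $r$, both sequences $w_{j,m}$ tend to zero in $L^2$ on the half-balls of radius $r$. By (2.1), the left side of (5.2) tends to zero in a fixed neighbourhood of $p$. On $E$ it equals $k(\cdot,y)$. ∎

**Proposition 5.4.** *Under the hypotheses of Theorem 1.5, the data agree on $N\times\Gamma$ for some nonempty connected open set $N\subset\Gamma$.*

*Proof.* Pass to the transposed operators. Then, for each $x$ outside countably many hypersurfaces, $k(x,\cdot)$ vanishes on a nonempty open set. Let $\mathcal O$ be the interior of the zero set of $k$, and put $X=\Gamma\setminus\Gamma_N$. Theorem 1.4 gives the following property.

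> $(*)$ For each connected open $E\subset\Gamma\setminus X$ there is a nonempty open $V_E$ such that the data agree on $E\times V_E$.

It therefore suffices to prove that the closed set $X$ is empty. Suppose that it is not.

*Step 1: a countable covering.* Let $V_i\Subset\Gamma$ be a countable base of nonempty open sets. Let $G_i$ be the set of $x\in\Gamma\setminus\overline{V_i}$ at which $k(\cdot,y)$ is flat for all $y\in V_i$. It is closed in $\Gamma\setminus\overline{V_i}$.

Suppose that $k(x,\cdot)=0$ on $V_i$, with $x\notin\overline{V_i}\cup G_i$. Then $k(\cdot,y)$ has a zero of finite order at $x$, for some $y$ in a fixed countable dense subset of $V_i$. Thus $x$ is a regular zero of the real or imaginary part of some $\partial_x^\alpha k(\cdot,y)$, taken in a fixed countable atlas. Consequently $\Gamma$ is a countable union of compact sets, each lying in some $G_i$ or in a smooth embedded hypersurface.

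*Step 2: flatness on a portion of $X$.* By Baire's theorem, there is a coordinate ball $O$, centred at a point of $X$, such that $X\cap O$ lies in one of these compact sets. We claim that, after shrinking $O$, there is a nonempty open $V$ disjoint from $O$ such that
$$k(\cdot,y)\ \text{ is flat at every point of }X\cap O,\qquad y\in V.\tag{5.3}$$

If $X\cap O\subset G_i$, take $V=V_i$. Otherwise choose coordinates in which the hypersurface is a hyperplane cutting $O$ into two halves. Apply $(*)$ to one open half, and shrink $V=V_E$ and $O$ to make them disjoint. Vanishing on that half gives (5.3).

*Step 3: the contradiction.* Let $E$ be a component of $O\setminus X$. It has a boundary point $p\in X\cap O$. Fix $y\in V$, and consider the points of $E\cup\{p\}$ at which $k(\cdot,y)$ is flat. They form a closed subset containing $p$. This subset is also open, by $(*)$ and Proposition 5.3. Since $E\cup\{p\}$ is connected, $k(\cdot,y)=0$ on $E$.

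Together with (5.3), this gives $k=0$ on $O\times V$. Hence $O\subset\Gamma_N$, contrary to $X\cap O\ne\emptyset$. ∎

## 6. Integral identity

It remains to examine the part of $\Lambda_1-\Lambda_2$ carried by the diagonal. Put
$$Q(f,h)=\int h\,(\Lambda_1-\Lambda_2)f ,$$
and write $\|\cdot\|_s$ for the $H^s$ norm on the boundary.

**Lemma 6.1.** *If the manifolds coincide, then*
$$|Q(f,h)|\le C\big(\|f\|_{1/2}\|h\|_{-1/2}+\|f\|_{-1/2}\|h\|_{1/2}\big),\qquad|Q(f,f)|\le C\|f\|_{-1/2}^2 .$$

*Proof.* Let $u=u_1^f$, and let $v$ solve $L_2^tv=0$ with boundary value $h$. Green's formula gives
$$Q(f,h)=\int_M i\big\langle B^{(1)}-B^{(2)},\,u\,dv-v\,du\big\rangle+\rho\,uv\;dV,$$
where $\rho=\langle B^{(1)},B^{(1)}\rangle-\langle B^{(2)},B^{(2)}\rangle+q^{(1)}-q^{(2)}$. The first bound follows from (4.1) and the $H^1$ estimates.

If $h=f$, then $w=v-u\in H^1_0$ solves $L_2^tw=(L_1-L_2^t)u$. The operator on the right has order one, so $\|w\|_{H^1}\le C\|u\|$. Now $u\,dv-v\,du=u\,dw-w\,du$. Integrating the term $w\,du$ by parts gives $|Q(f,f)|\le C\|u\|^2$. ∎

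**Proposition 6.2.** *Suppose that the data agree on an open product $N\times D$.*

*(a) If the manifolds coincide, then $\Lambda_1f=\Lambda_2f$ on $N$ for all $f\in C_c^\infty(D)$.*

*(b) If the potentials are smooth, then on $N\cap D$ the operator $\Lambda_1-\Lambda_2$ is multiplication by a smooth real function $\beta$.*

*Proof.* (a) The kernel of $Q$ on $N\times D$ is supported on the diagonal. In a small chart of $N\cap D$ it therefore has the form
$$Q(f,h)=\sum_\alpha\langle\beta_\alpha,h\,\partial^\alpha f\rangle ,$$
a finite sum with distributional coefficients. Take $h=\zeta e^{-ix\cdot\xi}$ and $f=\zeta_1e^{ix\cdot\xi}$, where $\zeta,\zeta_1$ are real test functions and $\zeta_1=1$ near $\operatorname{supp}\zeta$. By Lemma 6.1, the polynomial $\sum\langle\beta_\alpha,\zeta\rangle(i\xi)^\alpha$ is bounded. So only $\beta_0$ can be nonzero.

Next, add the values of $Q(f,f)$ for $f=\zeta\cos(x\cdot\xi)$ and $f=\zeta\sin(x\cdot\xi)$. This gives $\langle\beta_0,\zeta^2\rangle=O(|\xi|^{-1})$. By polarization, $\beta_0=0$.

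(b) The map $\Lambda_j$ is a classical pseudodifferential operator of order one, whose principal symbol $|\xi|_{g_j}dS_{g_j}/d\sigma$ is even in $\xi$. On $N\cap D$ the difference $\Lambda_1-\Lambda_2$ is local, so it is a differential operator. Its first order symbol is both linear and even, hence zero. The difference is therefore multiplication by a smooth $\beta$.

Apply Lemma 6.1 on $M_j$ to the pair $L_j$, $-\Delta_{g_j}$. For real $f$ it gives $|\operatorname{Im}\int f\Lambda_jf|\le C\|f\|^2_{-1/2}$. The real test functions used in (a) now show that $\operatorname{Im}\beta=0$. ∎

## 7. Recovering the coefficients

We use the following two results.

**Theorem A** ([5, Theorem 1.1, Corollaries 1.2(ii) and 1.6]). *Let $U\subset\Gamma$ be nonempty and open, and let $\Lambda_1f=\Lambda_2f$ on $U$ for all $f\in C_c^\infty(U)$.*

*(i) If the potentials are smooth, the operators are gauge equivalent with $\Phi=\mathrm{id}$ and $c=\kappa=1$ on $U$. If in addition the manifolds coincide, one can take $\Phi=\mathrm{id}$ and $c=1$ everywhere.*

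*(ii) If the manifolds coincide, $B^{(1)}=B^{(2)}$ and $q^{(j)}\in L^\infty$, then $q^{(1)}=q^{(2)}$.*

**Theorem B** ([2, main theorem]). *Let $M$, $B^{(j)}$ and $q^{(j)}$ be as in Theorem 1.3(c), and let $N\supset\partial_-M$ and $D\supset\partial_+M$ be open. If $\Lambda_1f=\Lambda_2f$ on $N$ for all $f$ supported in $D$, then $dB^{(1)}=dB^{(2)}$ and $q^{(1)}=q^{(2)}$.*

We now prove Theorem 1.3. By Theorem 1.4, the data agree on $\widehat{\mathcal O}$.

### 7.1. Smooth coefficients

Let $N\times D$ be as in part (a), and fix a nonempty open $U\Subset N\cap D$. If the manifolds coincide, Proposition 6.2(a) allows us to apply Theorem A(i) on $U$.

In general, take $\beta$ from Proposition 6.2(b). Since $\beta$ is real, there is a smooth $c_0>0$ on $M_2$ with
$$c_0=1\ \text{ on }\partial M_2,\qquad \partial_\nu c_0\,dS_{g_2}=-\beta\,d\sigma\ \text{ on }U .$$
By (1.1), transforming $L_2$ by $(\mathrm{id},c_0,1)$ changes its Dirichlet to Neumann map on $U$ to $\Lambda_2+\beta=\Lambda_1$. Theorem A(i) applies again. In either case $L_1$ and $L_2$ are gauge equivalent, with $\Phi=\mathrm{id}$ and $c=\kappa=1$ on $U$.

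To prove (1.2), let $f\in C_c^\infty(D)$ have support not containing $U$, and put $f'=f-c\kappa\,\Phi^*f$. Then $f'=0$ on $U$. For $h\in C_c^\infty(U\setminus\operatorname{supp}f)$, agreement on $N\times D$ and (1.1) give
$$\int h\,\Lambda_1f=\int h\,\Lambda_2f=\int h\,\Lambda_1(c\kappa\,\Phi^*f).$$
Thus $u_1^{f'}$ has zero Cauchy data on $U\setminus\operatorname{supp}f$. By unique continuation it vanishes, so $f=c\kappa\,\Phi^*f$ on $\partial M_1$.

Given $y\in D$, take $f(y)=1$ and shrink $\operatorname{supp}f$ to $y$. It follows that $\Phi(y)=y$ and $(c\kappa)(y)=1$. The same argument for the transposed operators gives $\Phi=\mathrm{id}$ and $c/\kappa=1$ on $N$.

This proves Theorem 1.3(a). Theorem 1.5 follows from it and Proposition 5.4.

### 7.2. Bounded potentials

In case (b), $\widehat{\mathcal O}$ contains $U\times U$ for some nonempty open $U$. Proposition 6.2(a) and Theorem A(ii) give $q^{(1)}=q^{(2)}$.

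In case (c), compactness gives open sets $N\supset\partial_-M$ and $D\supset\partial_+M$ with $N\times D\subset\widehat{\mathcal O}$. Proposition 6.2(a) gives the hypothesis of Theorem B for smooth $f$, and by density for all $f\in H^{1/2}$ supported in $D$. This completes the proof of Theorem 1.3. ∎

For further partial data results with less regular magnetic potentials on admissible manifolds, see [22].

## References

[1] H. Ammari and G. Uhlmann, Reconstruction of the potential from partial Cauchy data for the Schrödinger equation, *Indiana Univ. Math. J.* **53** (2004), 169–183.

[2] S. Bhattacharyya, An inverse problem for the magnetic Schrödinger operator on Riemannian manifolds from partial boundary data, *Inverse Probl. Imaging* **12** (2018); arXiv:1810.03797.

[3] A. L. Bukhgeim and G. Uhlmann, Recovering a potential from partial Cauchy data, *Comm. Partial Differential Equations* **27** (2002), 653–668.

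[4] A. P. Calderón, On an inverse boundary value problem, in *Seminar on Numerical Analysis and its Applications to Continuum Physics*, Rio de Janeiro, 1980, 65–73.

[5] C. I. Cârstea, A. Feizmohammadi, K. Krupchyk and G. Uhlmann, The anisotropic Calderón problem and its linearizations from local boundary measurements, arXiv:2612.32591.

[6] F. J. Chung, A partial data result for the magnetic Schrödinger inverse problem, *Anal. PDE* **7** (2014), 117–157.

[7] E. Corominas and F. Sunyer Balaguer, Condiciones para que una función infinitamente derivable sea un polinomio, *Rev. Mat. Hisp.-Amer.* **14** (1954), 26–43.

[8] T. Daudé, A. Enciso, B. Helffer, N. Kamran and F. Nicoleau, A local-to-global propagation principle for Dirichlet-to-Neumann maps, arXiv:2606.29233.

[9] T. Daudé, N. Kamran and F. Nicoleau, On the hidden mechanism behind non-uniqueness for the anisotropic Calderón problem with data on disjoint sets, arXiv:1701.09056.

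[10] D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, Limiting Carleman weights and anisotropic inverse problems, *Invent. Math.* **178** (2009), 119–171.

[11] D. Dos Santos Ferreira, C. E. Kenig, J. Sjöstrand and G. Uhlmann, Determining a magnetic Schrödinger operator from partial Cauchy data, *Comm. Math. Phys.* **271** (2007), 467–488.

[12] L. Hörmander, Uniqueness theorems for second order elliptic differential equations, *Comm. Partial Differential Equations* **8** (1983), 21–64.

[13] O. Y. Imanuvilov, G. Uhlmann and M. Yamamoto, Inverse boundary value problem by measuring Dirichlet data and Neumann data on disjoint sets, *Inverse Problems* **27** (2011), 085007.

[14] C. E. Kenig and M. Salo, The Calderón problem with partial data on manifolds and applications, *Anal. PDE* **6** (2013), 2003–2048.

[15] C. E. Kenig, J. Sjöstrand and G. Uhlmann, The Calderón problem with partial data, *Ann. of Math.* **165** (2007), 567–591.

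[16] K. Krupchyk and G. Uhlmann, Inverse problems for magnetic Schrödinger operators in transversally anisotropic geometries, arXiv:1702.07974.

[17] M. Lassas and L. Oksanen, Inverse problem for wave equation with sources and observations on disjoint sets, arXiv:1001.4940.

[18] G. Lebeau and L. Robbiano, Contrôle exact de l'équation de la chaleur, *Comm. Partial Differential Equations* **20** (1995), 335–356.

[19] OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, 2026, github.com/openai/math.

[20] OpenAI, Determination of a metric and a unitary connection from one boundary patch, preprint, 2026, github.com/openai/math.

[21] A. Rüland and M. Salo, Quantitative Runge approximation and inverse problems, *Int. Math. Res. Not.* (2019), 6216–6234.

[22] S. Selim, Partial data inverse problems for magnetic Schrödinger operators with potentials of low regularity, arXiv:2210.06595.

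[23] S. Selim and L. Yan, Partial data inverse problems for magnetic Schrödinger operators on conformally transversally anisotropic manifolds, arXiv:2302.05107.

[24] J. Siciak, Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$, *Ann. Polon. Math.* **22** (1969), 145–171.

[25] J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* **125** (1987), 153–169.
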